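\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sub}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Smu}{\Stab^\mu}

\begin{document}

\title[$\mu$-stabilizers for group actions]{$\mu$-stabilizers for group actions in arbitrary o-minimal structures}
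\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act on a set $X$, all definable in an arbitrary o-minimal structure. We compute the dimension of the $\mu$-stabilizer of every definable type on $X$, and show that this group is torsion-free modulo the standard part of a point stabilizer. For $X=G$ and expansions of real closed fields this is a theorem of Peterzil and Starchenko.

For types which are not definable the dimension formula becomes an inequality, but the quotient is still torsion-free, and even left-orderable. We also show that every type on $G$ is infinitesimally close to a type whose ordinary stabilizer is the whole $\mu$-stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group definable in an o-minimal structure $\CM$. Peterzil and Steinhorn \cite{PSte} obtained a one-dimensional torsion-free subgroup from each unbounded definable curve in $G$. Peterzil and Starchenko \cite{PS} recognized this subgroup as a stabilizer and found its analogue in higher dimensions.

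To recall their construction, let $\mu$ be the infinitesimal subgroup of $G$ and let $X$ be a definable $G$-set. Two types $p,q\in S_X(M)$ are \emph{$\mu$-equivalent}, $p\sim_\mu q$, if an element of $\mu$ moves a realization of $p$ to a realization of $q$. The group $G(M)$ acts on the set $S^\mu_X(M)$ of classes, and $H_p=\Smu(p)$ is the stabilizer of the class $p_\mu$ of $p$. A type is \emph{$\mu$-reduced} if it has the least dimension in its class. By the main theorem of \cite{PS}, if $\CM$ expands a real closed field, $X=G$, and $p$ is definable and $\mu$-reduced, then $H_p$ is a definable torsion-free group of dimension $\dim p$.

The proof in \cite{PS} computes the dimension with tangent spaces, so it needs the field, whereas \cite{PSte} does not. For other $G$-sets, \cite[Proposition 3.28]{PS} gives two lower bounds for $\dim H_p$, and the general problem is left open there. In this article we remove the assumptions on $\CM$ and on $X$, and we examine what remains true for types which are not definable.

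For $\al\models p$ let $G_\al$ be the stabilizer of $\al$ in a saturated extension, and let $K_p\sub G(M)$ be its standard part. This is a normal subgroup of $H_p$ which does not depend on $\al$ (see \cite[Claim 2.21]{PS}). We write $\dim Gp$ for the least dimension of a $G$-invariant set in $p$. Our main result is:

\begin{thm}\label{thm:main}
Let $\CM$ be any o-minimal structure, $G$ a definable group and $X$ a definable $G$-set. Let $p\in S_X(M)$ be definable and $\mu$-reduced, and let $\al\models p$. Then $H_p$ and $K_p$ are definable, $H_p/K_p$ is torsion-free, and
\[ \dim H_p=\dim G+\dim p-\dim Gp,\qquad \dim K_p=\dim G_\al . \]
In particular, if the action is transitive then $\dim H_p/K_p=\dim p$, and this is positive exactly when $p$ is unbounded.
\end{thm}

When $X=G$ the group $K_p$ is trivial, so the theorem of \cite{PS} holds in every o-minimal structure. Each definable type is $\mu$-equivalent to a definable $\mu$-reduced one (Claim~\ref{claim:reduce}), so Theorem~\ref{thm:main} gives $\dim H_p$ for all definable $p$. For arbitrary types we prove:

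\begin{thm}\label{thm:all}
Let $\CM$, $G$ and $X$ be as above and let $p\in S_X(M)$ be any type. Then $H_p/K_p$ is left-orderable, hence torsion-free, and $H_p$ is contained in a definable set of dimension at most $\dim G+\dim p-\dim Gp$.
\end{thm}

The other conclusions about $H_p$ do need the definability of $p$. Already for $X=G$ in a pure real closed field, $H_p$ can be undefinable and non-solvable, and it can be trivial for an unbounded $p$ (see Section~\ref{sec:examples}). Our last result says that on $G$ itself all $\mu$-stabilizers are ordinary stabilizers.

\begin{thm}\label{thm:section}
Let $G$ be definable in any o-minimal structure $\CM$. The quotient map $S_G(M)\to S^\mu_G(M)$ has a $G(M)$-equivariant set-theoretic section, which sends classes of definable types to definable types. In particular, for every $p\in S_G(M)$ there is $q\sim_\mu p$ with $\Stab(q)=\Smu(p)$.
\end{thm}

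\noindent{\bf Coordinates in place of tangent spaces.}
Say $X\sub M^m$. Fixing the coordinates of a realization of $p$ one after another produces a chain of subgroups
\[ H_p=H_0\supseteq H_1\supseteq\dots\supseteq H_m=K_p . \]
The $i$-th coordinate induces an invariant linear order on $H_{i-1}/H_i$, and this gives orderability. When $p$ is definable, maximizing the same coordinate shows that the chain drops in dimension as often as it should. From \cite{PS} we take the definability of $H_p$, and we adapt the way a good set in $p$ is chosen there.

Analogues of the results of \cite{PS} are known for algebraic groups \cite{KSY}, in ACVF \cite{Ye}, and for one-dimensional types in $p$-adically closed fields \cite{JY}. The last article uses dp-rank to study $\mu$-stabilizers, and we use it as well.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:all} deals with arbitrary types and proves Theorem~\ref{thm:all}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:def} and Theorem~\ref{thm:section} in Section~\ref{sec:section}. Section~\ref{sec:examples} contains examples. Appendix~\ref{sec:app} supplies a bound on the dimension of standard parts; it uses only Section~\ref{sec:groups}.

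\medskip
\noindent{\bf General conventions.}
We fix an o-minimal expansion $\CM$ of a dense linear order without endpoints and a monster model $\UU\succ\CM$. Sets and maps called \emph{definable} are definable over $M$, unless other parameters are named. We identify a definable set $D$ with $D(\UU)$. Throughout, $G$ is a definable group of dimension $n$, and $X\sub\UU^m$ is a definable set with a definable action of $G$, not assumed continuous. Groups act on themselves by left multiplication.

We write $\Fr(Y)=\Cl(Y)\setminus Y$ and $\dim\emptyset=-\infty$. Cell decomposition and dimension theory \cite[Chapters 3, 4]{vdD} are used freely. In particular, if $Y\neq\emptyset$ is definable over $\UU$, then the following sets have dimension less than $\dim Y$: the frontier of $Y$, the set of discontinuities of a $\UU$-definable map on $Y$, and the set of points of $Y$ where the local dimension is less than $\dim Y$.

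\section{\texorpdfstring{$\mu$}{mu}-stabilizers of arbitrary types}\label{sec:all}

\subsection{On definable groups and standard parts}\label{sec:groups}

The following holds in every o-minimal structure.

\begin{fact}\label{fact:groups}
\begin{enumerate}[leftmargin=*]
\item \cite{Pi} $G$ is a topological group with respect to a definable manifold structure with finitely many charts. Definable subgroups are closed, carry the induced topology and satisfy the descending chain condition. A definable subgroup of dimension $n$ is open.
\item \cite[Theorem 7.2]{E} For a definable family $(D_x)$ of non-empty subsets of $G$ there is a definable function $\sigma$ such that $\sigma(x)\in D_x$, and $\sigma(x)=\sigma(y)$ whenever $D_x=D_y$.
\item \cite{St} A torsion-free definable group has no proper definable subgroup of finite index.
\end{enumerate}
\end{fact}

By (2), for each definable subgroup $B$ we may regard $G/B$ as a definable $G$-set, and the map $G\to G/B$ has a definable section.

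A \emph{closed box} in $G$ is a product of intervals $[a_j,b_j]$, with $a_j<b_j$ in $M$, contained in one of the charts. An \emph{open box} is the interior of a closed one. Let $\{V_t: t\in T(M)\}$ be the definable family of open boxes containing $e$. Put
\[ \mu=\bigcap_{t\in T(M)}V_t,\qquad \CO=\mu\, G(M). \]
The group $\mu$ is normal in the group $\CO$, and $\st\colon\CO\to G(M)$ is the homomorphism with kernel $\mu$ which fixes $G(M)$ pointwise \cite[Section 2.4]{PS}. For $Y\sub G$ we write $\st(Y)$ for $\st(Y\cap\CO)$. If $Y$ is $\UU$-definable then, by saturation,
\begin{equation}\label{eq:st}
\st(Y)=\{h\in G(M): V_th\cap Y\neq\emptyset\text{ for all }t\in T(M)\}.
\end{equation}
For $p\in S_X(M)$ and any $\al\models p$, the groups of the introduction are
\[ H_p=\st(\{g\in G: g\al\models p\}),\qquad K_p=\st(G_\al). \]

\subsection{Reduced types}

For $S\sub X$ and $x\in X$ let $Y_S(x)=\{g\in G: gx\in S\}$. Notice that $Y_S(gx)=Y_S(x)g^{-1}$. For $p=\tp(\al/M)\in S_X(M)$ we set
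\[ d(p)=\min_{S\in p}\dim Y_S(\al). \]

\begin{claim}\label{claim:d}
$d(p)=n+\dim p-\dim Gp$.
\end{claim}
\begin{proof}
Take $S\in p$ with $\dim S=\dim p$, $\dim GS=\dim Gp$ and $\dim Y_S(\al)=d(p)$. The set of $x$ with $\dim Y_S(x)=d(p)$ is $G$-invariant and belongs to $p$. After intersecting $S$ with it, we have $\dim Y_S(x)=d(p)$ for all $x\in GS$. The fiber of the action map $G\times S\to GS$ over $x$ is in definable bijection with $Y_S(x)$. Hence $n+\dim S=\dim GS+d(p)$.
\end{proof}

The next claim is the analogue for $G$-sets of \cite[Claim 3.12]{PS}.

\begin{claim}\label{claim:avoid}
Let $p=\tp(\al/M)$ be $\mu$-reduced. If $Z\sub X$ is definable and $\dim Y_Z(\al)<d(p)$ then $Y_Z(\al)\cap\CO=\emptyset$.
\end{claim}
\begin{proof}
Suppose that $g\al\in Z$, where $g=h\ep$ with $h\in G(M)$ and $\ep\in\mu$. Let $q=\tp(g\al/M)$. Then $d(q)\le\dim Y_Z(g\al)<d(p)$. The types $p$ and $q$ contain the same $G$-invariant sets, so $\dim q<\dim p$ by Claim~\ref{claim:d}. But $h^{-1}q=\tp(\ep\al/M)$ has the same dimension as $q$ and is $\mu$-equivalent to $p$, a contradiction.
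\end{proof}

We give $X$ the \emph{orbit topology}, with basis the sets $Vx$ for $V\sub G$ open and $x\in X$ (see \cite[Appendix A]{PS}). Topological terms for subsets of a $G$-set refer to this topology. The maps $g\mapsto gx$ are continuous and open. Thus $Y_{\Fr(S)}(x)=\Fr(Y_S(x))$, and a map $f$ on $S$ is continuous at $hx$ if and only if the map $g\mapsto f(gx)$ on $Y_S(x)$ is continuous at $h$.

\begin{claim}\label{claim:closed}
Let $p$ be $\mu$-reduced, $S_0\in p$, and let $f$ be a definable map from $X$ to some $\UU^k$ or to $G$. Then there is a closed set $S\in p$ such that $S\sub S_0$ and $f|_S$ is continuous.
\end{claim}
\begin{proof}
Let $\al\models p$. We may assume that $\dim Y_{S_0}(\al)=d(p)$. Let $Z$ be the union of $\Fr(S_0)$ and the set of discontinuities of $f|_{S_0}$. By the remarks above, $\dim Y_Z(\al)<d(p)$. By Claim~\ref{claim:avoid} and saturation, $V\al\cap Z=\emptyset$ for some open box $V\ni e$. Take $S=\Cl(S_0)\setminus V^{-1}Z$.
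\end{proof}

\subsection{A chain of subgroups}\label{sec:chain}

Fix any $p\in S_X(M)$. For $x\in X$ we write $x_i$ for its $i$-th coordinate and $\pi_i(x)=(x_1,\dots,x_i)$.

\begin{defn}
Let $0\le i\le m$. An \emph{$i$-witness} for $h\in G(M)$ is a pair $(\al,\beta)$ of realizations of $p$ with $\beta\in\mu h\al$ and $\pi_i(\al)=\pi_i(\beta)$. We let $H_i$ be the set of $h\in G(M)$ which have an $i$-witness.
\end{defn}

An automorphism of $\UU$ over $M$ takes an $i$-witness for $h$ to another one. So \emph{either entry of a witness can be chosen to be any given realization of $p$}. If $(\al,\beta)$ is an $i$-witness for $h$ and $(\beta,\gamma)$ is one for $h'$, then $(\al,\gamma)$ is an $i$-witness for $h'h$ and $(\beta,\al)$ is one for $h^{-1}$. It follows that the $H_i$ are groups, and
\[ H_p=H_0\supseteq H_1\supseteq\dots\supseteq H_m=K_p. \]
For $1\le i\le m$, call an $(i-1)$-witness $(\al,\beta)$ \emph{positive} if $\al_i<\beta_i$ and \emph{negative} if $\al_i>\beta_i$. Automorphisms preserve these signs.

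\begin{claim}\label{claim:sign}
If $h\in H_{i-1}\setminus H_i$ then the $(i-1)$-witnesses for $h$ are all positive or all negative.
\end{claim}
\begin{proof}
Since $h\notin H_i$, each of these witnesses has a sign. Fix $\al^0\models p$, and for $g\in G(M)$ put
\[ I_g=\{\beta_i: \beta\models p,\ \beta\in\mu g\al^0,\ \pi_{i-1}(\beta)=\pi_{i-1}(\al^0)\}. \]
The sets $I_e$ and $I_h$ are type-definable over $M\al^0$. They are disjoint, because a common point would give an $i$-witness for $h$. By saturation, some $\UU$-definable $D\sub\UU$ contains $I_e$ and is disjoint from $I_h$.

Suppose that both signs occur. Choose $\beta^0,\al^1,\beta^1,\dots$ in turn, so that $(\al^j,\beta^j)$ is a positive witness for $h$ and $(\al^{j+1},\beta^j)$ is a negative one. Then $\al^j_i\in I_e$, $\beta^j_i\in I_h$ and
\[ \al^0_i<\beta^0_i<\al^1_i<\beta^1_i<\cdots . \]
So $D$ is not a finite union of intervals and points, contradicting o-minimality.
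\end{proof}

Let $P_i$ be the set of $h\in H_{i-1}\setminus H_i$ whose $(i-1)$-witnesses are positive.

\begin{claim}\label{claim:cone}
$H_{i-1}$ is the disjoint union of $P_i$, $H_i$ and $P_i^{-1}$. Moreover $H_iP_iH_i=P_i$ and $P_iP_i\sub P_i$. Hence the rule
\[ hH_i\prec h'H_i\iff h^{-1}h'\in P_i \]
defines an $H_{i-1}$-invariant linear order on $H_{i-1}/H_i$.
\end{claim}
\begin{proof}
Reversing a witness changes its sign, and composing it with an $i$-witness does not. Together with Claim~\ref{claim:sign}, this gives the disjoint union and $H_iP_iH_i=P_i$. If $h,h'\in P_i$ then $h'h$ has a positive witness. It is not in $H_i$, since otherwise $h^{-1}=(h'h)^{-1}h'\in P_i$. Thus $h'h\in P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $P=P_1\cup\dots\cup P_m$. For $i<j$ we have $P_j\sub H_i$. So by Claim~\ref{claim:cone}, $PP\sub P$, $K_pPK_p=P$, and $H_p$ is the disjoint union of $P$, $K_p$ and $P^{-1}$. The image of $P$ in $H_p/K_p$ is therefore the positive cone of a left-invariant linear order.

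For the second assertion, let $\al\models p$ and take $S\in p$ with $\dim Y_S(\al)=d(p)$. Then $H_p\sub\st(Y_S(\al))$, and we apply Proposition~\ref{prop:st} and Claim~\ref{claim:d}.
\end{proof}

\section{The case of a definable type}\label{sec:def}

\subsection{On tame tuples}

We call a tuple from $\UU$ \emph{tame} if its type over $M$ is definable.

\begin{claim}\label{claim:tame}
Let $a$ be tame and let $Y$ be an $Ma$-definable set.
\begin{enumerate}[leftmargin=*]
\item If $Y\ne\emptyset$ then there is $b\in Y$ with $(a,b)$ tame.
\item If $Y\sub G$ then $\st(Y)$ is definable in $\CM$.
\end{enumerate}
\end{claim}
\begin{proof}
In an o-minimal theory isolated types are dense \cite{PiS}. Take $b\in Y$ whose type over $Ma$ is isolated by a formula $\theta(y,a)$. For $c$ in $M$, $\varphi(a,b,c)$ is equivalent to $\forall y(\theta(y,a)\to\varphi(a,y,c))$, which is a definable condition on $c$. This proves (1), and (2) follows from \eqref{eq:st}.
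\end{proof}

We call a definable set $C\sub X$ \emph{definably compact} if every tame point of $C$ lies in $\mu a$ for some $a\in C(M)$, that is, if every definable type on $C$ has a limit in $C$. For a transitive action $X$ is Hausdorff, and by \cite{AG} this agrees with the usual definition by curves. A type is \emph{bounded} if it contains a definably compact set. Directly from the definitions, a definable $\mu$-reduced type is bounded if and only if it has dimension $0$.

\begin{claim}\label{claim:compact}
\begin{enumerate}[leftmargin=*]
\item Closed boxes are definably compact. So are closed definable subsets of definably compact sets, and images of definably compact sets under continuous definable maps to $G$. If $C,C'\sub G$ are definably compact then so are $CC'$ and $C^{-1}$.
\item Let $C\sub G$ be definably compact and $a$ tame. Every non-empty $Ma$-definable subset of $C$ contains some $g\in\CO$ with $\st(g)\in C$.
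\end{enumerate}
\end{claim}
\begin{proof}
A tame element of an interval $[a,b]$ over $M$ is in $M$ or realizes a cut $c^+$ or $c^-$ with $c\in[a,b](M)$. This handles closed boxes. If $F$ is closed and meets $\mu a$, with $a\in X(M)$, then $a\in F$. This handles closed subsets. For images, products and inverses, lift a tame point to a tame point or pair by Claim~\ref{claim:tame}(1), and use continuity. Clause (2) also follows from Claim~\ref{claim:tame}(1).
\end{proof}

The proof of the next claim follows that of \cite[Claim 3.4]{PS}.

\begin{claim}\label{claim:reduce}
Every definable $p\in S_X(M)$ is $\mu$-equivalent to a definable $\mu$-reduced type.
\end{claim}
\begin{proof}
Let $q\sim_\mu p$ be $\mu$-reduced and take $S\in q$ with $\dim S=\dim q$. Let $\al\models p$ and let $C\supseteq\mu$ be a closed box. Since $Y_S(\al)$ meets $\mu$, there is $g\in Y_S(\al)\cap C$ with $(\al,g)$ tame. Write $g=h\ep$, with $h\in G(M)$ and $\ep\in\mu$. Then $\ep\al$ is tame and lies in $h^{-1}S$, so its type is as required.
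\end{proof}

\subsection{Choosing a set in \texorpdfstring{$p$}{p}}

\emph{For the rest of Section~\ref{sec:def} we fix a definable $\mu$-reduced type $p\in S_X(M)$, a realization $\al$ of $p$, and a closed box $C$ whose interior $U$ contains $e$.} We write $Y_S$ for $Y_S(\al)$.

The group $H_p$ is definable by \cite[Proposition 2.17]{PS}, which requires only a uniformly definable basis for the topology and the descending chain condition. As in \cite[Claim 3.13]{PS}, we now choose a set in $p$ by minimizing a number of connected components.

\begin{claim}\label{claim:S}
There is a closed set $S\in p$ such that
\begin{enumerate}[leftmargin=*]
\item $\dim Y_S=d(p)$, and $g\mapsto g\al$ is a continuous map from $Y_S$ to $\UU^m$;
\item for every $\beta\models p$, all points of $S\cap C\beta$ realize $p$.
\end{enumerate}
\end{claim}
\begin{proof}
Call a closed set in $p$ \emph{admissible} if it satisfies (1). By Claim~\ref{claim:closed}, applied to the inclusion $X\to\UU^m$, every set in $p$ contains an admissible one. Choose an admissible $S$ for which $Y_S\cap C$ has the fewest definably connected components.

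Let $S'\sub S$ be admissible and let $Z=\Fr(S\setminus S')$. Then $Y_Z=\Fr(Y_S\setminus Y_{S'})$ has dimension less than $d(p)$. It misses $\CO$ by Claim~\ref{claim:avoid}, hence it misses $C$ by Claim~\ref{claim:compact}(2). So both $Y_{S'}\cap C$ and $(Y_S\setminus Y_{S'})\cap C$ are closed, and the former is a union of components of $Y_S\cap C$. By minimality, $Y_{S'}\cap C=Y_S\cap C$.

Thus $S\cap C\al$ is contained in every set in $p$. This is (2) for $\beta=\al$, and the general case follows by applying an automorphism.
\end{proof}

We fix such an $S$. For $x\in S$ and $0\le i\le m$ put
\[ Y_i(x)=\{g\in Y_S(x): \pi_i(gx)=\pi_i(x)\},\qquad Y_i=Y_i(\al). \]
The sets $Y_i$ are closed and contain $e$. Let $d_i$ be the local dimension of $Y_i$ at $e$.

\begin{claim}\label{claim:Hi}
The groups $H_i$ and the sets $P_i$ are definable. Also $d_0=d(p)$ and $d_m=\dim G_\al$.
\end{claim}
\begin{proof}
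Let $h\in H_p$ and $g\in Y_S\cap\mu h$. There is $\beta\models p$ in $\mu h\al$, and then $g\al\in S\cap\mu\beta$. So $g\al\models p$, by Claim~\ref{claim:S}(2). It follows that
\[ H_i=H_p\cap\st(Y_i),\qquad P_i=(H_{i-1}\setminus H_i)\cap\st(\{g\in Y_{i-1}:(g\al)_i>\al_i\}). \]
These are definable by Claim~\ref{claim:tame}(2).

Since $Y_m=G_\al$ is a group, $d_m=\dim G_\al$. Let $Z$ be the set of $x\in S$ such that $Y_S(x)$ has local dimension less than $d(p)$ at $e$. Then $Y_Z$ is the set of points of $Y_S$ of local dimension less than $d(p)$. So $\dim Y_Z<d(p)$, whence $Z\notin p$ and $d_0=d(p)$.
\end{proof}

\subsection{The dimension of \texorpdfstring{$\Smu(p)$}{the mu-stabilizer}}

We will show:

\begin{prop}\label{prop:chain}
For all $i$ we have $\dim H_i=d_i$. For $i\geq1$ we have $\dim H_{i-1}-\dim H_i\le1$.
\end{prop}

\subsubsection{\bf The bottom of the chain}

\begin{claim}\label{claim:K}
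$\dim K_p\ge\dim G_\al$.
\end{claim}
\begin{proof}
Let $k=n-\dim K_p$. The orbit $G\al$ has dimension $n-\dim G_\al$, so we must show that $k\le\dim G\al$.

Let $\sigma\colon G\to G$ be a definable map such that $\sigma(g)$ lies in $gK_p$ and depends only on this coset. View $\sigma$ as a map into the ambient space of $G$. It is continuous on some closed box $E$, and $\dim\sigma(E)\ge k$. Composing with a coordinate projection, we get a continuous definable map $\phi=(\phi_1,\dots,\phi_k)\colon E\to\UU^k$ which is constant on each set $E\cap gK_p$, and whose image contains a product $I_1\times\dots\times I_k$ of open intervals over $M$. For each $i$ choose distinct $a^i_j\in I_i(M)$, $j<\omega$, and put
\[ E^i_j=\{g\in E:\phi_i(g)=a^i_j\},\qquad D^i_j=E^i_j\,\al\sub G\al . \]
Every intersection $D^1_{j_1}\cap\dots\cap D^k_{j_k}$ is non-empty.

Suppose that $D^i_j$ meets $D^i_{j'}$. Then $g\al=g'\al$ for some $g\in E^i_j$ and $g'\in E^i_{j'}$, which we may take to be tame by Claim~\ref{claim:tame}(1). Both sets are definably compact, so $g$ and $g'$ have standard parts $h\in E^i_j$ and $h'\in E^i_{j'}$. From $g^{-1}g'\in G_\al$ we get $h^{-1}h'\in K_p$. Hence $\phi(h)=\phi(h')$, and $j=j'$. Fact~\ref{fact:pattern} now gives $k\le\dim G\al$.
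\end{proof}

\subsubsection{\bf One step of the chain}

Fix $1\le i\le m$. Let $f\colon Y_{i-1}\to\UU$ be the continuous function $f(g)=(g\al)_i$, and let $W=Y_{i-1}\cap U$.

\begin{claim}\label{claim:nomax}
$d_{i-1}-d_i$ is $0$ or $1$. If it is $1$ then $f$ has no local maximum on $W$.
\end{claim}
\begin{proof}
Let $g\in W$ and $\beta=g\al$. Right multiplication by $g$ is a homeomorphism which takes $e$ to $g$, the set $Y_{i-1}(\beta)$ to $Y_{i-1}$, and the set $Y_i(\beta)$ to the fiber of $f$ through $g$. It turns the function $u\mapsto(u\beta)_i$ into $f$. By Claim~\ref{claim:S}(2), $\beta\equiv_M\al$. So the local dimensions at $g$ of $W$ and of this fiber are $d_{i-1}$ and $d_i$, and $g$ is a local maximum of $f$ if and only if $e$ is.

In particular $\dim W=d_{i-1}$, and all non-empty fibers of $f|_W$ have dimension $d_i$. Thus $d_{i-1}-d_i=\dim f(W)\in\{0,1\}$.

Assume that $\dim f(W)=1$. Working in the chart, decompose $\{(f(g),g):g\in W\}$ into cells. Some cell projects onto an open interval in the first coordinate, and the projection is an open map on that cell. So some point of $W$ is not a local maximum of $f$. By the first paragraph, no point is.
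\end{proof}

\begin{claim}\label{claim:step}
$\dim H_{i-1}-\dim H_i\ge d_{i-1}-d_i$.
\end{claim}
\begin{proof}
Otherwise $d_{i-1}-d_i=1$ and $\dim H_{i-1}=\dim H_i$. Then $H_i$ is open in $H_{i-1}$, so there is a closed box $C'$ with $\mu\sub C'\sub U$ and $C'\cap H_{i-1}\sub H_i$.

The set $Y_{i-1}\cap C'$ is non-empty, and it is closed and bounded in the coordinates of the chart. Hence $f$ attains a maximum on it (see \cite[Section 1]{Mi}). The set of points where it does so is $M\al$-definable. By Claim~\ref{claim:compact}(2) this set contains some $g\in\CO$ with $h=\st(g)\in C'$.

Since $g\al\models p$, the pair $(\al,g\al)$ is an $(i-1)$-witness for $h$. So $h\in C'\cap H_{i-1}\sub H_i$. Choose an $i$-witness for $h^{-1}$ with first entry $g\al$. Its second entry lies in $\mu h^{-1}g\al=\mu\al$, so it is $\ep\al$ for some $\ep\in\mu$. We have $\ep\al\models p$ and $\pi_i(\ep\al)=\pi_i(g\al)$. Therefore $\ep\in Y_{i-1}$ and $f(\ep)=f(g)$.

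Thus the maximum is also attained at $\ep$, which lies in the interior of $C'$. This contradicts Claim~\ref{claim:nomax}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
By Claims~\ref{claim:Hi}, \ref{claim:K} and \ref{claim:step},
\[ 0\le\dim H_m-d_m\le\dim H_{m-1}-d_{m-1}\le\dots\le\dim H_0-d_0. \]
By Theorem~\ref{thm:all}, $\dim H_0\le d(p)=d_0$. So all these numbers vanish. The second assertion now follows from Claim~\ref{claim:nomax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $H_p=H_0$ and $K_p=H_m$ are definable by Claim~\ref{claim:Hi}, and their quotient is torsion-free by Theorem~\ref{thm:all}. Their dimensions are given by Proposition~\ref{prop:chain} and Claims~\ref{claim:Hi} and \ref{claim:d}. For a transitive action $\dim Gp=\dim X=n-\dim G_\al$, so $\dim H_p-\dim K_p=\dim p$. We have already noted that $p$ is unbounded exactly when $\dim p>0$.
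\end{proof}

\section{\texorpdfstring{$\mu$}{mu}-stabilizers as ordinary stabilizers}\label{sec:section}

To prove Theorem~\ref{thm:section} we perturb each element of $G$ by a generic infinitesimal. The difficulty is to choose the type of this infinitesimal equivariantly. Two of the ingredients, a cocompact subgroup with an invariant definable type and a finitely satisfiable type on $\mu$, also appear in the computation of Ellis groups by Yao and Zhang \cite{YZ}.

For a definable type $r$ over $M$ and $A\supseteq M$ we write $r|A$ for its extension by definitions.

\subsection{A cocompact subgroup}

Call a definable subgroup $B\le G$ \emph{good} if some definable type $\tau\in S_B(M)$ is invariant under left multiplication by $B(M)$. Over real closed fields, Proposition~\ref{prop:B} below is known from the structure theory of definable groups (see \cite{Co,CP} and \cite[Fact 3.25, Theorem 3.26]{PS}). We derive it in general from Section~\ref{sec:def}.

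\begin{claim}\label{claim:lift}
Let $B$ be good and let $q\in S_{G/B}(M)$ be definable. There is a definable $\hat q\in S_G(M)$ with $\Stab(q)\sub\Stab(\hat q)$ and $H_q\sub H_{\hat q}$.
\end{claim}
\begin{proof}
The type $\tau|\UU$ is $B(\UU)$-invariant. So the global type $g\cdot(\tau|\UU)$ depends only on $z=gB$, and we call it $\tau_z$. For $z\models q$ let $\hat q$ be the restriction of $\tau_z$ to $M$. It does not depend on $z$, and it is definable because $g$ can be chosen tame. Since $\tau_{gz}=g\tau_z$ for all $g\in G$, the map $q\mapsto\hat q$ commutes with $G(M)$ and preserves $\sim_\mu$.
\end{proof}

\begin{claim}\label{claim:good}
If $p\in S_G(M)$ is definable then $H_p$ is good.
\end{claim}
\begin{proof}
By Claim~\ref{claim:reduce} we may assume that $p$ is $\mu$-reduced. The group $H_m$ is trivial, hence good. Assume that $H_i$ is good and $H_{i-1}\neq H_i$. By Claim~\ref{claim:lift}, applied inside $H_{i-1}$, it suffices to find an $H_{i-1}$-invariant definable type on $Q=H_{i-1}/H_i$.

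By Claims~\ref{claim:cone} and \ref{claim:Hi}, $Q$ has a definable invariant linear order $\prec$. The action is transitive and $|Q|>1$, so there is no last element. Thus $\Sigma(x)=\{a\prec x: a\in Q(M)\}$ is a consistent, invariant, definable partial type.

We check that $\Sigma$ has finitely many completions. As $\dim Q\le1$, we may regard $Q$ as a subset of finitely many disjoint copies of the line. There is $k$ such that every set $\{x:a\prec x\}$ is a union of at most $k$ intervals and points. No completion of $\Sigma$ is realized in $M$, so two completions in the same copy of the line are separated by a point of $M$. Given $k+1$ completions, choose such separating points, and then $a\in Q(M)$ such that $\{x:a\prec x\}$ contains none of them. This set needs at least $k+1$ intervals, a contradiction.

Each completion is therefore obtained by adding one formula to $\Sigma$, so it is definable. Its stabilizer is definable \cite[Proposition 2.13]{PS} and has finite index in the torsion-free group $H_{i-1}$. By Fact~\ref{fact:groups}(3) it is all of $H_{i-1}$.
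\end{proof}

\begin{prop}\label{prop:B}
There is a good subgroup $B$ with $G/B$ definably compact.
\end{prop}
\begin{proof}
Take a good $B$ of maximal dimension. Let $q\in S_{G/B}(M)$ be definable and $\mu$-reduced. By Theorem~\ref{thm:main} and the last two claims,
\[ \dim B+\dim q=\dim H_q\le\dim H_{\hat q}\le\dim B. \]
So $q$ is realized in $M$. Now apply Claim~\ref{claim:reduce}.
\end{proof}

\emph{For the rest of Section~\ref{sec:section} we fix such a $B$ and a definable $B(M)$-invariant type $\tau\in S_B(M)$.}

\subsection{Bounded elements}

Let $\CV$ be the set of all $g\in G$ whose type over $M$ is bounded. By Claim~\ref{claim:compact}(1) it is a subgroup containing $\CO$.

\begin{claim}\label{claim:V}
$\CV$ normalizes $\mu$, and $G=\CV B$.
\end{claim}
\begin{proof}
There is a tame $t^*\in T$ with $V_{t^*}\sub\mu$: let the endpoints realize the product of the definable cuts on either side of the coordinates of $e$. Let $C$ be definably compact and $V\ni e$ an open box. The set of $c\in C$ with $cV_{t^*}c^{-1}\not\sub V$ is $Mt^*$-definable and misses $\CO$, so it is empty by Claim~\ref{claim:compact}(2). Since $\CM\prec\UU$, the same holds for some $t\in T(M)$ in place of $t^*$. Thus $c\mu c^{-1}\sub V$ for all $c\in C$, and the first assertion follows.

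Let $g\in G$ and choose $\ep\in\mu$ such that $z=\ep gB$ has a $\mu$-reduced type. Let $\sigma\colon G/B\to G$ be a definable section. By Claim~\ref{claim:closed}, $\sigma$ is continuous on a closed definable set $F\ni z$. Then $F$ and $\sigma(F)$ are definably compact, so $\sigma(z)\in\CV$. Hence $g\in\ep^{-1}\sigma(z)B\sub\CV B$.
\end{proof}

\begin{claim}\label{claim:orth}
Let $c\in G$ have a bounded $\mu$-reduced type $q$ over $M$, and let $M'=\dcl(Mc)$. Then $M'\prec\UU$, and every definable type $r$ over $M$ has a unique extension to $M'$.
\end{claim}
\begin{proof}
For the first assertion it is enough to show that every interval $(u,v)$ with $u<v$ in $M'\cup\{\pm\infty\}$ meets $M'$. This is clear if both endpoints are in $M\cup\{\pm\infty\}$. Otherwise one of them is $f(c)\notin M$, for a definable $f\colon G\to\UU$. It is an interior point of the definable set $f(G)$, so $f^{-1}((u,v))\ne\emptyset$. By Fact~\ref{fact:groups}(2) this set has a point in $M'$, and its image under $f$ is as required.

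Now let $\eta\models r$ and $\psi(x,c)\in r|Mc$, with $\psi$ over $M$. We must show that $\psi(\eta,c)$ holds. Choose $S\in q$ with $\dim S=\dim q$, contained in a definably compact set, such that $\psi(x,a)\in r$ for all $a\in S(M)$. Let $D=\{y\in S:\psi(\eta,y)\}$, so that $S(M)\sub D$, and let $Z$ be the boundary of $D$ relative to $S$.

We have $\dim Z<\dim q$. By Claim~\ref{claim:tame}(2) and Proposition~\ref{prop:st}, $\st(Z)$ is definable, of dimension less than $\dim q$. So Claim~\ref{claim:closed} gives a closed $F\in q$ with $F\sub S\setminus\st(Z)$. It is definably compact, hence $F\cap Z=\emptyset$ by Claim~\ref{claim:compact}(2). Let $F_0\sub F$ be a cell of a chart with $F_0\in q$. Then $D\cap F_0$ is clopen in $F_0$ and contains $F_0(M)\neq\emptyset$. Cells are definably connected, so $c\in F_0\sub D$.
\end{proof}

\subsection{A generic infinitesimal}

The following observation is familiar for groups over the reals; compare \cite{HPP} and \cite[Section 3.5]{YZ}.

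\begin{claim}\label{claim:coheir}
Let $\rho$ be a global coheir of an $n$-dimensional type in $S_G(M)$. Then $\ep\rho=\rho\ep=\rho$ for every $\ep\in\mu$.
\end{claim}
\begin{proof}
Let $D\sub G$ be $\UU$-definable. Its boundary $\partial D$ has dimension less than $n$. By Proposition~\ref{prop:st}, $\st(\partial D)$ lies in a definable set $Z\notin\rho$. If $h\in G(M)\setminus Z$ then some $V_th$, with $t\in T(M)$, misses $\partial D$. This set is definably connected, so $\mu h=h\mu$ is contained in $D$ or disjoint from it. Hence the sets $(D\triangle\ep^{-1}D)\setminus Z$ and $(D\triangle D\ep^{-1})\setminus Z$ have no points in $M$, and they do not belong to $\rho$.
\end{proof}

\begin{fact}[\cite{CPS}]\label{fact:coheir}
In an NIP theory, a definable type over a model has a unique global coheir.
\end{fact}

\begin{prop}\label{prop:rho}
There is an $n$-dimensional definable type $r\in S_G(M)$, with $r\vdash\mu$, whose global coheir $\rho$ satisfies $b\rho b^{-1}=\rho$ for all $b\in B\cap\CV$.
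\end{prop}
\begin{proof}
Let $r_0$ be the product of the definable cuts just above the $n$ coordinates of $e$ in a chart. Take $\beta\models\tau$, a small model $N\supseteq M\beta$ and $\eta\models r_0|N$. Put $r=\tp(\beta\eta\beta^{-1}/M)$. This type is definable. It has dimension $n$ and concentrates on $\mu$, because $\eta$ has dimension $n$ over $N$ and lies in every $N$-definable neighborhood of $e$. For $b\in B(M)$ we have $(b\beta,\eta)\equiv_M(\beta,\eta)$, so $brb^{-1}=r$. By definability, $r|M'$ is invariant under conjugation by $B(M')$ for every model $M'\succ M$.

Let $b\in B\cap\CV$. Since $B$ is closed and has the induced topology, $b$ is also bounded in the group $B$, whose infinitesimal subgroup is $\mu\cap B$. Choose $\ep\in\mu\cap B$ such that the type of $c=\ep b$ is $\mu$-reduced in $B$. Claim~\ref{claim:orth}, applied to the group $B$, shows that $M'=\dcl(Mc)$ is a model and that $\rho$ extends $r|M'$. So $\rho$ is a coheir of $r|M'$. As $c\in B(M')$, so is $c\rho c^{-1}$. By Fact~\ref{fact:coheir}, $c\rho c^{-1}=\rho$. By Claim~\ref{claim:coheir}, $b\rho b^{-1}=\ep^{-1}\rho\ep=\rho$.
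\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Given $\al\in G$, write $\al=c\beta$ with $c\in\CV$ and $\beta\in B$, and consider the global type
\[ \Theta(\al)=c\,\rho\,\beta . \]
Any other such decomposition has the form $\al=(cb)(b^{-1}\beta)$ with $b\in B\cap\CV$. So $\Theta$ is well defined, by Proposition~\ref{prop:rho}. It has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\Theta(h\al)=h\Theta(\al)$ for $h\in G(M)$.
\item $\Theta(\ep\al)=c(c^{-1}\ep c)\rho\beta=\Theta(\al)$ for $\ep\in\mu$, by Claims~\ref{claim:V} and \ref{claim:coheir}.
\item $\Theta$ commutes with the automorphisms of $\UU$ over $M$, since they preserve $\CV$, $B$ and $\rho$.
\end{enumerate}
Let $p=\tp(\al/M)$. By (b) and (c), the restriction of $\Theta(\al)$ to $M$ depends only on $p_\mu$. Call it $s(p_\mu)$. The map $s$ is equivariant by (a). If $\eta$ realizes $\rho$ over $Mc\beta$, then $s(p_\mu)$ is realized by $c\eta\beta=(c\eta c^{-1})\al\in\mu\al$. So $s$ is a section, and consequently $\Stab(s(p_\mu))=\Smu(p)$.

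Finally, assume that $\al$ is tame. The coset $\al B$ meets a definably compact set, so by Claim~\ref{claim:tame}(1) we can choose the pair $(c,\beta)$ tame. The type of $(c,\beta)$ over $M\eta$ is an heir of its definable restriction to $M$, hence is the extension by definitions. Since $\eta\models r$ is tame, so is $(c,\beta,\eta)$. Thus $s(p_\mu)$ is definable.
\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Two actions over the real field}

Let $\CM$ be the real field and let $t>\RR$.

\medskip
\noindent{\bf Rotations of the plane.}
Let $G=\mathrm{SO}(2)$ act on the plane and let $p$ be the type of $(t,0)$. It is $\mu$-reduced, with $\dim p=1$ and $\dim Gp=2$. The group $H_p$ is trivial, in accordance with Theorem~\ref{thm:main}. So the equality $\dim H_p/K_p=\dim p$ does not extend to intransitive actions.

\medskip
\noindent{\bf The upper half plane.}
Let $G=\mathrm{SL}(2)$ act on $\mathbb H$ and let $p=\tp(it/\RR)$. By \cite[Section 4.2]{PS}, $p_\mu$ is the boundary point $\infty$ and $H_p$ is the group of upper triangular matrices. Here $K_p$ consists of those with diagonal entries $\pm1$, and $H_p/K_p\cong\RR^{>0}$. So $H_p$ itself can have torsion.

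For the action of the full isometry group $\mathrm{PGL}(2)$ the $\mu$-classes are the same, and $p_\mu$ is fixed by $z\mapsto-\bar z$ and by $z\mapsto z+1$. A complete type fixed by the first map contains the formula $\operatorname{Re}z=0$, so it is not fixed by the second. Thus Theorem~\ref{thm:section} does not extend to homogeneous spaces.

\subsection{Types which are not definable}\leavevmode

\medskip
\noindent{\bf An unbounded type with trivial $\mu$-stabilizer.}
Let $\CM$ be the field of real algebraic numbers and $G=\langle M^3,+\rangle$. Take a transcendental $c\in\RR$ and $t>\RR$, and let $p$ be the type of $\al=(t,ct,c^2t)$. It is unbounded. It contains the equation $Q(x)=0$, where $Q(x)=x_1x_3-x_2^2$. If $h\in H_p$ then for some $u\in h+\mu$,
\[ 0=Q(\al+u)=t(u_3-2cu_2+c^2u_1)+Q(u). \]
Dividing by $t$ and taking real standard parts gives $h_3-2ch_2+c^2h_1=0$. As $c$ is transcendental, $h=0$. Every type in the class of $p$ has positive dimension, so the dimension formula fails for the $\mu$-reduced ones.

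\medskip
\noindent{\bf An undefinable, non-solvable $\mu$-stabilizer.}
Let $\CM$ be a real closed field properly containing $\RR$ and let $G=\mathrm{SO}(3)$. Let $I$ be the kernel of the real standard part map $G(M)\to G(\RR)$. Take a global coheir of a three-dimensional type over $\RR$, and let $p$ be its restriction to $M$. By Claim~\ref{claim:coheir}, applied over $\RR$, we have $I\sub\Stab(p)\sub H_p$. All realizations of types in $p_\mu$ have the same real standard part, so $H_p=I$. This is a proper open subgroup of a definably connected group, hence it is not definable. It is Zariski dense in $G$, hence it is not solvable.

\appendix
\section{On the dimension of standard parts}\label{sec:app}

We need the following consequence of the dp-minimality of o-minimal theories and the subadditivity of dp-rank \cite{KOU} (see also \cite[Chapter 4]{Si}). Together they bound the dp-rank of a set by its dimension.

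\begin{fact}\label{fact:pattern}
Let $W\neq\emptyset$ be $\UU$-definable. For each $i=1,\dots,k$ let $D^i_j$, $j<\omega$, be pairwise disjoint members of a $\UU$-definable family of subsets of $W$. If $D^1_{j_1}\cap\dots\cap D^k_{j_k}\neq\emptyset$ for all $j_1,\dots,j_k$, then $k\le\dim W$.
\end{fact}

We also use honest definitions, in the following form.

\begin{fact}[{\cite{CS}, \cite[Chapter 3]{Si}}]\label{fact:honest}
Let $A$ be the set of $M$-points of a $\UU$-definable set. There is a formula $\theta(x,z)$ such that for every finite $A_0\sub A$ some $b$ in $M$ satisfies $A_0\sub\theta(M,b)\sub A$.
\end{fact}

In the next statement the parameters of $Y$ need not be tame.

\begin{prop}\label{prop:st}
If $Y\sub G$ is $\UU$-definable then $\st(Y)$ is contained in an $M$-definable set of dimension at most $\dim Y$.
\end{prop}
\begin{proof}
Let $A=\st(Y)$ and $d=\dim Y$. We may assume that $A\neq\emptyset$.

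We first show that if $Z$ is definable and $Z(M)\sub A$, then $\dim Z\le d$. Let $k=\dim Z$. We may assume that $Z$ is non-empty and lies in a chart $U$. For some coordinate projection $\phi\colon U\to\UU^k$, the set $\phi(Z)$ contains a product $I_1\times\dots\times I_k$ of open intervals over $M$. Choose pairwise disjoint open intervals $I^i_j\sub I_i$, $j<\omega$, over $M$, and put $D^i_j=\{y\in Y\cap U:\phi_i(y)\in I^i_j\}$. Given $j_1,\dots,j_k$, some $h\in Z(M)$ has $\phi(h)\in\prod_iI^i_{j_i}$. Any point of $Y\cap\mu h$ then lies in $\bigcap_iD^i_{j_i}$. So $k\le d$, by Fact~\ref{fact:pattern}.

Next, by \eqref{eq:st}, on any finite subset of $G(M)$ the set $A$ agrees with $V_t^{-1}Y$ for some $t\in T(M)$. By saturation, $A=V_t^{-1}Y\cap G(M)$ for some $t\in T(\UU)$. Let $\theta$ be given by Fact~\ref{fact:honest}. By the previous paragraph, every finite subset of $A$ lies in a set $\theta(\UU,b)$ of dimension at most $d$. Dimension is definable in families, so by saturation there is $b$ in $\UU$ with $A\sub\theta(\UU,b)$ and $\dim\theta(\UU,b)\le d$.

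Suppose now that the proposition fails. The sets $A\setminus Z$, for $Z$ definable of dimension at most $d$, then extend to an ultrafilter on $A$. Let $a$ realize its average type over $Mb$. We have $\dim(a/M)>d\ge\dim(a/Mb)$. On the other hand, $\tp(a/Mb)$ is finitely satisfiable in $M$. So every subtuple of $b$ which is $\dcl$-independent over $M$ stays independent over $Ma$, that is, $\dim(b/Ma)=\dim(b/M)$. Additivity of dimension gives $\dim(a/Mb)=\dim(a/M)$, a contradiction.
\end{proof}

\end{document}
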